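\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\les}{\leqslant_{\mathrm s}}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of the Ahlswede--Daykin--Schur inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the skew Ahlswede--Daykin--Schur
inequality of Chan, Chen, Pak and Soskin. It consists of two explicit
involutions on integer arrays, followed by the classical four functions
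theorem. The same argument proves the Schur positive Klartag--Lehec
inequality conjectured by these authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
The four functions theorem of Ahlswede and Daykin turns a pointwise inequality
on a distributive lattice into an inequality between sums. Chan, Chen, Pak and
Soskin \cite{CCPS26} discovered that, on Young's lattice, one can attach a Schur
function to each term and obtain a Schur positive conclusion. Their proof rests
on the positivity of Temperley--Lieb immanants.

In this note we show that each Schur coefficient of their inequality is a sum
of instances of the numerical four functions theorem. The lattices involved are
made of Speyer's \emph{skeps} \cite{Spe26}, and we prove from scratch everything
that we need about them. Apart from the four functions theorem, we use only the
tableau and determinant formulas for Schur polynomials. We do not assume the
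Littlewood--Richardson rule.

\subsection{Ahlswede--Daykin inequality}
We use the classical theorem in the following form. It has a short proof by
induction, see \cite[\S6.1]{AS16}.

\begin{thm}[AD inequality \cite{AD78}]\label{thm:AD}
Let $\cL$ be a finite distributive lattice. Suppose that
$f_1,f_2,f_3,f_4:\cL\to\rr_{\ge0}$ satisfy
$f_1(g)f_2(h)\le f_3(g\vee h)f_4(g\wedge h)$ for all $g,h\in\cL$. Then
\[
\Big(\sum_{\cL}f_1\Big)\Big(\sum_{\cL}f_2\Big)\ \le\
\Big(\sum_{\cL}f_3\Big)\Big(\sum_{\cL}f_4\Big).
\]
\end{thm}

\subsection{Main results}
Let $\cP$ be the set of partitions. For a pair $X=(\la,\mu)\in\cP^2$ put
$s_X:=s_{\la/\mu}$, which is zero unless $\mu\subseteq\la$. The operations
$\vee$ and $\wedge$ on $\cP$ and on $\cP^2$ are the coordinatewise maximum and
minimum. We write $F\les G$ if each Schur coefficient of $F$ is at most the
corresponding coefficient of $G$. The value $+\infty$ is allowed.

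\begin{thm}[skew ADS inequality {\cite[Thm.~1.7]{CCPS26}}]\label{thm:ADS}
Suppose that $a,b,c,d:\cP^2\to\rr_{\ge0}$ satisfy
\begin{equation}\label{eq:cond}\tag{ADS-cond}
a(X)\,b(Y)\ \le\ c(X\vee Y)\,d(X\wedge Y)\qquad\text{for all } X,Y\in\cP^2.
\end{equation}
Then
\begin{equation}\label{eq:ADS}\tag{ADS}
\Big(\sum_{X\in\cP^2}a(X)s_X\Big)\Big(\sum_{X\in\cP^2}b(X)s_X\Big)\ \les\
\Big(\sum_{X\in\cP^2}c(X)s_X\Big)\Big(\sum_{X\in\cP^2}d(X)s_X\Big).
\end{equation}
\end{thm}

Functions supported on the pairs $(\la,\varnothing)$ give the ADS inequality
for straight shapes \cite[Thm.~1.6]{CCPS26}. Indicator functions of single
pairs give the Lam--Postnikov--Pylyavskyy inequality
$s_Xs_Y\les s_{X\vee Y}\,s_{X\wedge Y}$ of \cite{LPP07}.

Our argument also works with rounded means in place of $\vee$ and $\wedge$.
For straight shapes, the following result is Conjecture~11.5 of \cite{CCPS26}.

\begin{thm}[skew KLS inequality]\label{thm:KLS}
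The inequality \eqref{eq:ADS} also holds if \eqref{eq:cond} is replaced by
\[
a(X)\,b(Y)\ \le\ c\big(\big\lceil\tfrac{X+Y}2\big\rceil\big)\,
d\big(\big\lfloor\tfrac{X+Y}2\big\rfloor\big)\qquad\text{for all } X,Y\in\cP^2.
\]
\end{thm}

\subsection{Earlier work}
The proof in \cite[\S\S5--8]{CCPS26} reduces Theorem~\ref{thm:ADS} to a family
of ``orchestra inequalities'', and proves these by analyzing Temperley--Lieb
diagrams. Schur positivity is imported from Rhoades and Skandera
\cite{RS05,RS06}, who rely on Haiman's theorem \cite{Hai93} and thus on
Kazhdan--Lusztig theory. For Temperley--Lieb immanants it can also be obtained
from the crystals of Nguyen and Pylyavskyy \cite{NP25}, whose construction
requires checking Stembridge's axioms. None of this is needed here.

The closest work to ours is that of Speyer \cite{Spe26} and of Le and Nguyen
\cite{LN26}. Speyer introduced skeps to prove a log-concavity conjecture of Lam,
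Postnikov and Pylyavskyy. The idea of freezing half of the entries of a skep is
his, and so are the reflection and the lattice structure of
Section~\ref{s:skeps}. Le and Nguyen extended his results to skew shapes, and our
Theorem~\ref{thm:rule} is a version of their counting rule, on a strip instead of
a triangle. Both papers start from the hive model and transport it by the
octahedron recurrence, following Henriques and Kamnitzer \cite{HK06}. A closely
related rule and symmetry for shuffle tableaux are in \cite{NP25,NNW25}.

Our contribution is a direct one-page proof of the counting rule, and the
deduction of Theorems~\ref{thm:ADS} and~\ref{thm:KLS} from it. The first is a
cancellation argument of Bender--Knuth type \cite{BK72}, modeled on Stembridge's
proof of the Littlewood--Richardson rule \cite{Ste02}. The new ingredient is the
choice of the site at which to cancel. The second uses a squaring trick, which
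appears for Boolean lattices in Christofides \cite[\S2]{Chr09}.

\subsection{Paper structure}
In Section~\ref{s:def} we encode a pair of tableaux by one integer array.
Section~\ref{s:skeps} introduces skeps and their symmetry, and in
Section~\ref{s:rule} we prove that they count Schur coefficients.
Theorem~\ref{thm:ADS} is proved in Section~\ref{s:ADS}, and
Theorem~\ref{thm:KLS} in Section~\ref{s:further}. Final remarks are in
Section~\ref{s:finrem}.

\section{Definitions and notation}\label{s:def}

\subsection{Schur polynomials}
Fix $n\ge1$. We recall the following from \cite[Ch.~7]{EC2}. The symmetric
polynomial $s_{\la/\mu}(x_1,\dots,x_n)$ is the generating function of
semistandard tableaux of shape $\la/\mu$ with entries at most $n$. Such a tableau
is a chain of partitions $\mu=\la^0,\la^1,\dots,\la^n=\la$ with
\begin{equation}\label{eq:interlace}
\la^k_{r+1}\ \le\ \la^{k-1}_r\ \le\ \la^k_r\qquad\text{for all $r$ and all }1\le k\le n,
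\end{equation}
where $\la^k/\la^{k-1}$ holds the entries equal to $k$. Put
$\Delta_\alpha:=\det(x_i^{\alpha_j})_{i,j=1}^n$ and $\delta:=(n-1,\dots,1,0)$.
For partitions $\pi$ with at most $n$ parts, the polynomials
$s_\pi(x_1,\dots,x_n)=\Delta_{\pi+\delta}/\Delta_\delta$ are linearly
independent. For all other $\pi$ they vanish.

\subsection{Patterns}
Fix $\ell,w\ge1$, and let $\cB$ be the set of partitions with at most $\ell$
parts, each at most $w$. We regard $\la\in\cB$ as a sequence indexed by $\zz$,
with $\la_r:=w$ for $r\le0$.

Let $Z:=\zz\times\{0,1,\dots,n\}$. The \emph{site} $(i,k)\in Z$ lies in
\emph{column} $i$ and \emph{row} $k$, and is \emph{even} or \emph{odd} according
to the parity of $i+k$. Given $h:Z\to\zz$, we form its increments along the rows
and split them by parity:
\[
p(i,k):=h(i,k)-h(i-1,k),\qquad \la^k_r:=p(2r-1-k,\,k),\qquad \nu^k_r:=p(2r-k,\,k).
\]

\begin{definition}
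Let $X=(\la,\mu)$ and $Y=(\nu,\rho)$ be in $\cB^2$. A function $h:Z\to\zz$ is a
\emph{pattern of shape $(X,Y)$} if
\begin{enumerate}
\item[(P1)] $h(i,k)=(i+k)w$ for all sufficiently negative $i$;
\item[(P2)] $(\la^n,\la^0)=X$ and $(\nu^n,\nu^0)=Y$;
\item[(P3)] $p(i+1,m)\le p(i,k)$ whenever $|k-m|=1$.
\end{enumerate}
\end{definition}

Condition (P3) is exactly \eqref{eq:interlace} for the two chains $(\la^k)$ and
$(\nu^k)$. It forces $\mu_r\le\la^k_r\le\la_r$ and $\rho_r\le\nu^k_r\le\nu_r$, so
all $\la^k$ and $\nu^k$ lie in $\cB$. By (P1), the increments determine $h$.
Thus patterns of shape $(X,Y)$ are the same as pairs of tableaux of shapes
$\la/\mu$ and $\nu/\rho$ with entries at most $n$.

Since $p(i,k)=w$ for $i+k\le0$, we have $h(-k,k)=0$. Hence for large $i$ the
value $h(i,k)$ is the constant $h(\infty,k):=|\la^k|+|\nu^k|$. Define the
\emph{weight} of $h$ by
\[
\wt_k(h):=h(\infty,k)-h(\infty,k-1),\qquad 1\le k\le n.
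\]
This is the number of entries $k$ in the two tableaux, so
\begin{equation}\label{eq:gf}
(s_Xs_Y)(x_1,\dots,x_n)\ =\sum_{h\text{ pattern of shape }(X,Y)}x^{\wt(h)}.
\end{equation}

\section{Skeps}\label{s:skeps}

\subsection{Good and bad sites}
For a pattern $h$ and $0<k<n$, put
\[
\tau(i,k):=\max\big\{h(i,k+1)+h(i-1,k-1),\ \ h(i,k-1)+h(i-1,k+1)\big\}.
\]

\begin{definition}
A site $(i,k)$ with $0<k<n$ is \emph{good} if $h(i,k)+h(i-1,k)\ge\tau(i,k)$, and
\emph{bad} otherwise. A \emph{skep} is a pattern without bad sites.
\end{definition}

For large $i$, the site $(i,k)$ is good exactly when $\wt_k(h)\ge\wt_{k+1}(h)$.
So the weight of a skep is a partition.

The two families of inequalities that define a skep have a common form. Consider
\begin{equation}\label{eq:R}
h(z-u)+h(z+u+v)\ \le\ h(z)+h(z+v),
\end{equation}
where $u,v$ are perpendicular unit vectors and all four points lie in $Z$. This
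inequality is unchanged by the substitution $(z,u,v)\mapsto(z+v,-u,-v)$. The
instances with $v$ vertical are (P3): take $u=(1,0)$, $z=(i,k)$ and $z+v=(i,m)$.
The instances with $v$ horizontal say that no site is bad: take $v=(1,0)$ and
$z=(i-1,k)$. Thus a skep is a function satisfying (P1), (P2) and all
inequalities \eqref{eq:R}.

\subsection{Reflection}
For an odd site $z$, let $M(z)$ be the maximum of $h(z-u)+h(z+u)$ over the unit
vectors $u$ with $z\pm u\in Z$. Define
\[
h^*(z):=M(z)-h(z)\ \text{ at odd sites},\qquad h^*(z):=h(z)\ \text{ at even sites}.
\]
Call two odd sites $y,z$ \emph{adjacent} if they are opposite corners of a unit
square, and let $N(y,z)=N(z,y)$ be the sum of $h$ over the other two corners.
Both $M$ and $N$ depend only on the values of $h$ at even sites. In particular,
$h^{**}=h$.

By the substitution above, we may assume in \eqref{eq:R} that $z$ is odd. Put
$y=z+u+v$. Adding $h(z+u)-h(z)$ to both sides gives
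\[
h(y)+h(z-u)+h(z+u)-h(z)\ \le\ N(y,z).
\]
For given adjacent $y$ and $z$, the vector $u$ can be horizontal or vertical,
provided that $z-u\in Z$. Taking the maximum over these choices, we see that the
whole system \eqref{eq:R} is equivalent to
\begin{equation}\label{eq:sym}
h(y)+h^*(z)\ \le\ N(y,z)\qquad\text{for all ordered pairs of adjacent odd sites }y,z.
\end{equation}

\begin{lemma}\label{lem:refl}
If $h$ is a skep of shape $(X,Y)$, then $h^*$ is a skep of shape $(Y,X)$ with the
same weight.
\end{lemma}

\begin{proof}
The system \eqref{eq:sym} is symmetric in $h$ and $h^*$. Far to the left $h$ is
affine, so there $M=2h$ and $h^*=h$. This gives (P1). At an odd site in row
$k\in\{0,n\}$ we have $h^*(i,k)=h(i-1,k)+h(i+1,k)-h(i,k)$. This exchanges
$p(i,k)$ with $p(i+1,k)$, and hence $\la^k$ with $\nu^k$. Finally, the numbers
$h(\infty,k)$ can be read at even sites.
\end{proof}

\subsection{Lattice structure}
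Call two skeps \emph{equivalent} if they agree at all even sites. Equivalent
skeps have the same weight. Write $g\vee h$ and $g\wedge h$ for the pointwise
maximum and minimum.

\begin{lemma}\label{lem:lattice}
Let $g,h$ be equivalent skeps of shapes $(X,Y)$ and $(X',Y')$. Then $g\vee h$ and
$g\wedge h$ are skeps equivalent to them, of shapes $(X\vee X',\,Y\wedge Y')$ and
$(X\wedge X',\,Y\vee Y')$ respectively. Moreover,
\[
(g\vee h)^*=g^*\wedge h^*\qquad\text{and}\qquad(g\wedge h)^*=g^*\vee h^*.
\]
\end{lemma}

\begin{proof}
The operations $\max$ and $\min$ are nondecreasing in each argument, and commute
with adding the same integer to both arguments. Negation exchanges them.

Each inequality \eqref{eq:sym} has the form $h(y)\le h(z)+t$, where the integer
$t=N(y,z)-M(z)$ is the same for $g$ and $h$. It therefore holds for $g\vee h$ and
$g\wedge h$, as does (P1). Once the even values are fixed, each coordinate of $X$
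is the value at an odd site minus a constant, and each coordinate of $Y$ is a
constant minus the value at an odd site. This gives the shapes, which lie in
$\cB^2\times\cB^2$ because $\cB$ is closed under $\vee$ and $\wedge$. The last
two identities hold because $h^*=M-h$ at odd sites.
\end{proof}

\section{Counting skeps}\label{s:rule}

\begin{thm}[skep rule, cf.\ \cite{Spe26,LN26}]\label{thm:rule}
Let $X,Y\in\cB^2$, and let $\pi$ be a partition with at most $n$ parts. The
coefficient of $s_\pi$ in $s_Xs_Y$ is the number of skeps of shape $(X,Y)$ and
weight $\pi$.
\end{thm}

\begin{proof}
The polynomial \eqref{eq:gf} is symmetric. Multiplying it by $x^\delta$ and
antisymmetrizing gives
\begin{equation}\label{eq:alt}
\Delta_\delta\cdot(s_Xs_Y)(x_1,\dots,x_n)\ =
\sum_{h\text{ pattern of shape }(X,Y)}\Delta_{\wt(h)+\delta}.
\end{equation}
We construct an involution $h\mapsto h'$ on the patterns of shape $(X,Y)$ that
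are not skeps, such that $\Delta_{\wt(h')+\delta}=-\Delta_{\wt(h)+\delta}$. These
patterns then contribute zero to \eqref{eq:alt}, and the theorem follows on
dividing by $\Delta_\delta$.

\smallskip\noindent\emph{Step 1: the pivot.}
By (P1), there are no bad sites far to the left. Let $i$ be the leftmost column
with a bad site. For $0<m<n$ put
\[
\phi(m):=\tau(i,m)-h(i-1,m)-h(i-2,m),
\]
so that
\begin{equation}\label{eq:bad}
(i,m)\text{ is bad}\quad\Longleftrightarrow\quad h(i,m)-h(i-2,m)<\phi(m).
\end{equation}
The \emph{pivot} of $h$ is the bad site $(i,k)$ in this column with the largest
$\phi(k)$. Ties are broken by taking the smallest $k$.

\smallskip\noindent\emph{Step 2: the map.}
Write $h_j,p_j,\tau_j$ for $h(j,k),p(j,k),\tau(j,k)$. Let $p_j^+$ be the larger
and $p_j^-$ the smaller of $p(j,k-1)$ and $p(j,k+1)$. Note that $\tau_j$ and
$p_j^\pm$ depend only on rows $k\pm1$. The conditions (P3) that involve row $k$ are
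\begin{equation}\label{eq:row}
p^+_{j+1}\ \le\ p_j\ \le\ p^-_{j-1}\qquad(j\in\zz).
\end{equation}
With $G_j:=h(j,k-1)+h(j,k+1)$ we have $\tau_j=G_{j-1}+p_j^+=G_j-p_j^-$. Hence
\begin{equation}\label{eq:tau}
\tau_j-\tau_{j-1}\ =\ p_j^++p_{j-1}^-.
\end{equation}
Let $h'$ be obtained from $h$ by changing only the values $h_j$ with $j\ge i$, to
\begin{equation}\label{eq:inv}
h'_j\ :=\ \tau_j+p^+_{j+1}-1-h_j.
\end{equation}

We claim that $h'$ is a pattern of shape $(X,Y)$. Conditions (P1) and (P2) are
unaffected, so we need \eqref{eq:row} for its increments $p'_j$ with $j\ge i$.
For $j>i$, equation \eqref{eq:tau} gives $p'_j=p^+_{j+1}+p^-_{j-1}-p_j$, which
satisfies \eqref{eq:row} because $p_j$ does. For $j=i$ we have
\[
p'_i-p^+_{i+1}\ =\ \tau_i-1-h_i-h_{i-1}\ \ge\ 0,\qquad
\tau_i-1-h'_i-h_{i-1}\ =\ p_i-p^+_{i+1}\ \ge\ 0,
\]
by the badness of $(i,k)$ and by \eqref{eq:row}, respectively. The first
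inequality is the required lower bound. The second says that $(i,k)$ is bad for
$h'$ too. Together with \eqref{eq:tau}, it gives the upper bound:
\[
p'_i\ <\ \tau_i-2h_{i-1}\ =\
(\tau_{i-1}-h_{i-1}-h_{i-2})+(p_i^+-p_{i-1})+p^-_{i-1}\ \le\ p^-_{i-1}.
\]
Here the first bracket is nonpositive since $(i-1,k)$ is good, and the second by
\eqref{eq:row}.

\smallskip\noindent\emph{Step 3: the pivot is unchanged.}
The patterns $h$ and $h'$ agree to the left of column $i$, and $(i,k)$ is bad for
both. So $i$ is also the leftmost column with a bad site of $h'$. In this column
only the value at $(i,k)$ can change. Thus $\phi(m)$ can change only if
$|m-k|=1$. In that case $\phi(m)$ is the maximum of two terms. One of them does
not change, and the other is
\[
h(i,k)+h(i-1,2m-k)-h(i-1,m)-h(i-2,m)\ \le\ h(i,k)-h(i-2,k)\ <\ \phi(k).
\]
The first inequality holds since $(i-1,m)$ is good, and the second is
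\eqref{eq:bad}. Both hold for $h'$ as well. Therefore each $\phi(m)$ either keeps
its value, or is smaller than $\phi(k)$ both before and after the change. By
\eqref{eq:bad}, the patterns $h$ and $h'$ have the same bad sites $(i,m)$ with
$\phi(m)\ge\phi(k)$, and the same values of $\phi$ at these sites. Hence they
have the same pivot, and \eqref{eq:inv} shows that $h''=h$.

\smallskip\noindent\emph{Step 4: the sign.}
For large $j$, equation \eqref{eq:inv} reads
\[
h'(\infty,k)\ =\ h(\infty,k-1)+h(\infty,k+1)-1-h(\infty,k).
\]
So $\wt_k(h')=\wt_{k+1}(h)-1$ and $\wt_{k+1}(h')=\wt_k(h)+1$, while the other
coordinates are unchanged. In other words, $\wt(h')+\delta$ is $\wt(h)+\delta$
with coordinates $k$ and $k+1$ exchanged, and the determinant changes sign.
\end{proof}

\begin{ex}
Let $n=\ell=w=2$, $\la=(1,1)$, $\nu=(2)$ and $\mu=\rho=\varnothing$. There are
three patterns, indexed by the number $t\in\{0,1,2\}$ of ones in the second
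tableau:
\[
\begin{array}{c|ccccc}
 & i=-2 & i=-1 & i=0 & i=1 & i=2\\ \hline
k=2 & 0 & 1 & 3 & 4 & 4\\
k=1 & -2 & 0 & 1 & 1+t & 1+t\\
k=0 & -4 & -2 & 0 & 0 & 0
\end{array}
\]
Here $\tau(1,1)=4$. For $t=0$ and $t=1$ the pivot is $(1,1)$, and \eqref{eq:inv}
exchanges these two patterns. For $t=2$ we get a skep of weight $(3,1)$, in
agreement with $s_{11}s_2=s_{31}$ in two variables.
\end{ex}

\section{Proof of the ADS inequality}\label{s:ADS}

\begin{proof}[Proof of Theorem~\ref{thm:ADS}]
Fix a partition $\pi$, and take $n\ge1$ at least its number of parts. The
coefficient of $s_\pi$ on the left of \eqref{eq:ADS} is
\[
\sum_{X,Y\in\cP^2}a(X)\,b(Y)\cdot[s_\pi]\,s_Xs_Y\ \in\ [0,\infty].
\]
All terms are nonnegative, so this is the limit, as $\ell,w\to\infty$, of the
partial sums over $X,Y\in\cB^2$. The same holds on the right. It is therefore
enough to compare the partial sums for fixed $\ell$ and $w$.

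For a skep $h$ of shape $(X,Y)$, write $X_h:=X$. By Lemma~\ref{lem:refl} we have
$Y=X_{h^*}$. Put
\[
A(h):=a(X_h)\,b(X_{h^*}),\qquad C(h):=c(X_h)\,d(X_{h^*}).
\]
By Theorem~\ref{thm:rule}, the two partial sums are $\sum A(h)$ and $\sum C(h)$,
taken over the finite set of all skeps of weight $\pi$. This set is a union of
equivalence classes, so it suffices to show that
\begin{equation}\label{eq:class}
\sum_{h\in\cL}A(h)\ \le\ \sum_{h\in\cL}C(h)
\end{equation}
for each class $\cL$.

By Lemmas~\ref{lem:refl} and~\ref{lem:lattice}, the class $\cL$ is a finite
distributive lattice, and $*$ is an involution on it. For $g,h\in\cL$, we apply
\eqref{eq:cond} twice and then use Lemma~\ref{lem:lattice}:
\begin{align*}
A(g)\,A(h^*)\ &=\ a(X_g)\,b(X_h)\cdot a(X_{h^*})\,b(X_{g^*})\\
&\le\ c(X_{g\vee h})\,d(X_{g\wedge h})\cdot c(X_{g^*\vee h^*})\,d(X_{g^*\wedge h^*})\\
&=\ C(g\vee h)\,C\big((g\wedge h)^*\big).
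\end{align*}
Thus Theorem~\ref{thm:AD} applies to the functions $A$, $A\circ *$, $C$ and
$C\circ *$. Since $*$ permutes $\cL$, its conclusion is
$(\sum_\cL A)^2\le(\sum_\cL C)^2$. This proves \eqref{eq:class}.
\end{proof}

\section{Further results}\label{s:further}

\subsection{Klartag--Lehec inequality}
For $g,h\in\zz^q$, write $g\sqcup h:=\lceil\frac{g+h}2\rceil$ and
$g\sqcap h:=\lfloor\frac{g+h}2\rfloor$, with coordinatewise rounding. We need the
following counterpart of Theorem~\ref{thm:AD}.

\begin{thm}[{\cite[Thm.~1.4]{KL19}}]\label{thm:KL}
Suppose that $f_1,f_2,f_3,f_4:\zz^q\to\rr_{\ge0}$ are finitely supported and
satisfy $f_1(g)f_2(h)\le f_3(g\sqcup h)f_4(g\sqcap h)$ for all $g,h\in\zz^q$. Then
$(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:KLS}]
On $\zz$, the operations $\sqcup$ and $\sqcap$ are nondecreasing in each
argument, commute with adding an integer to both arguments, and are exchanged by
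negation. They also preserve $\cB$. The proof of Lemma~\ref{lem:lattice} uses
nothing else, so the lemma holds with $\sqcup,\sqcap$ in place of $\vee,\wedge$.
The computation in Section~\ref{s:ADS} now gives
\[
A(g)\,A(h^*)\ \le\ C(g\sqcup h)\,C\big((g\sqcap h)^*\big)\qquad\text{for all }g,h\in\cL.
\]
A pattern is determined by its values at the finitely many sites with
$1\le i+k\le2\ell$, so we may regard $\cL$ as a subset of some $\zz^q$. Extend
$A$, $A\circ *$, $C$ and $C\circ *$ by zero outside $\cL$. Theorem~\ref{thm:KL}
gives \eqref{eq:class}, and the result follows as before.
\end{proof}

\subsection{Fixed meet and join}
Theorem~8.1 of \cite{CCPS26} refines Theorem~\ref{thm:ADS}. It states that
\eqref{eq:ADS} remains true if both products are expanded and only the terms
$s_Xs_Y$ with prescribed $X\vee Y=U$ and $X\wedge Y=V$ are kept. Our proof gives
this as well. The sum $X_h+X_{h^*}$ is constant on a class $\cL$, and only
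classes on which it equals $U+V$ contribute. In such a class we keep those $h$
for which each coordinate of $X_h$ equals the corresponding coordinate of $U$ or
of $V$. These $h$ form a set closed under $\vee$, $\wedge$ and $*$, so the proof
of \eqref{eq:class} applies to it.

\section{Final remarks and open problems}\label{s:finrem}

\subsection{The choice of pivot}
In \cite{Ste02} one cancels at the first violation of the lattice word
condition. In our setting, changing the value at one bad site of a column can
create or remove bad sites in the two neighboring rows. The function $\phi$ is
chosen so that such changes occur only at sites ranked below the pivot.

\subsection{Equality conditions}
Chan and Pak determined when the ADS inequality for straight shapes is an
equality, and noted that their approach does not apply to the original proof for
skew shapes \cite[Thm.~3.8, Rem.~3.9]{CP26}. For finitely supported functions,
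Section~\ref{s:ADS} shows that \eqref{eq:ADS} is an equality exactly when
\eqref{eq:class} is an equality for every class. Can this criterion be made
explicit in terms of $a,b,c,d$?

\end{document}
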